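# A short proof of the Yu–Li–Liu theorem on finite corepresentation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Li and Liu characterized the finite-dimensional Hopf algebras with the dual Chevalley property that have finite corepresentation type. We derive their theorem from two facts about the dual algebra $A$ and its radical $J$. Finite representation type forces $\dim J/J^2<2\dim A/J$, by an elementary parameter count. The Hopf structure forces $J/J^2$ to be free over $A/J$. So its rank is one, and the theorem follows with no case analysis and in every characteristic.

## 1. Introduction

Throughout, $k$ is an algebraically closed field, and all modules and comodules are finite-dimensional. Let $H$ be a finite-dimensional Hopf algebra over $k$. It has the *dual Chevalley property* if its coradical $H_0$ is a Hopf subalgebra. It has *finite corepresentation type* if $H^*$ has finitely many indecomposable modules up to isomorphism. It is *coNakayama* if $H^*$ is a Nakayama algebra, meaning that its indecomposable projective left and right modules are uniserial.

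Let $C_0=k1,C_1,C_2,\dots$ be the simple subcoalgebras of $H$, with $\dim C_i=r_i^2$. Write $C\wedge D=\Delta^{-1}(C\otimes H+H\otimes D)$. The *link quiver* $\mathrm Q(H)$ has the $C_i$ as vertices, with
$$a_{ij}=\frac1{r_ir_j}\dim\frac{C_i\wedge C_j}{C_i+C_j}$$
arrows from $C_j$ to $C_i$.

**Theorem A** ([YLL, Theorem 1.1 and Corollary 1.2]). *Let $H$ be a finite-dimensional non-cosemisimple Hopf algebra over $k$ with the dual Chevalley property. The following are equivalent.*

1. *$H$ has finite corepresentation type.*
2. *Exactly one arrow starts and exactly one arrow ends at each vertex of $\mathrm Q(H)$. That is, $\mathrm Q(H)$ is a disjoint union of basic cycles.*
3. *Exactly one arrow $C\to k1$ ends at $k1$, and $\dim C=1$.*
4. *Exactly one arrow $k1\to D$ starts at $k1$, and $\dim D=1$.*
5. *$H$ is coNakayama.*

If $H$ is cosemisimple, then (1) and (5) hold trivially.

### Previous work

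The pointed case is due to Liu and Li [LL], and the general case to Yu, Li and Liu [YLL]. The proof in [YLL] first describes $\mathrm Q(H)$ using multiplicative and primitive matrices, a fusion ring and Frobenius–Perron dimensions. It then applies the theorem that the separated quiver of a representation-finite algebra is a union of Dynkin quivers. A case analysis finds forbidden subgraphs, up to and including $\widetilde E_6$, $\widetilde E_7$ and $\widetilde E_8$.

Yu and Liu [YL] follow the same procedure to study tame type. Yu [Y] extends the description of the link quiver by based rings, and the classification, to coquasi-Hopf algebras. I know of no earlier proof of Theorem A outside this framework.

### What is new

The contribution is the proof in Section 2. It reduces the hard implication to the inequality of Lemma 1 and the freeness statement of Lemma 2, neither of which involves a quiver. It uses no primitive matrices, fusion rings, Perron–Frobenius theory, separated quivers, Gabriel's theorem or Dynkin diagrams. Beyond elementary facts on finite-dimensional algebras and their duals, it quotes only the following.

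> **Fundamental theorem of Hopf modules** [S, Theorem 4.1.1]. Let $\Lambda$ be a Hopf algebra. Let $V$ be a right $\Lambda$-module with a right coaction $\rho$ such that $\rho(v\lambda)=\rho(v)\Delta(\lambda)$. Then $V$ is a free $\Lambda$-module. The same holds with left in place of right.

The ingredients have precedents. Okniński and Renner [OR] showed that a representation-finite algebra has finitely many orbits under left and right multiplication by units; see also [B]. Lemma 1 combines an easy case of that idea with Tits's parameter count for quivers (see [BGP]). The Hopf module structure on $J/J^2$, or on its dual, is well known [CR, GS] and is also used in [YLL]. The implications (2)⇒(5)⇒(1) are classical facts about Nakayama algebras [ASS, Chapter V], and we include their short proofs.

Section 3 is not needed for Theorem A. It deduces the other main statements of [YLL].

## 2. Proof of Theorem A

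**Lemma 1.** *Let $A\ne0$ be a finite-dimensional $k$-algebra of finite representation type, with radical $J$. Then*
$$\dim J/J^2<2\dim A/J .$$

*Proof.* Replacing $A$ by $A/J^2$, we may assume $J^2=0$. Then $J$ is a bimodule over $\Lambda=A/J$. Put $m=\dim J$ and $\ell=\dim\Lambda$. We may assume $m\ge1$.

The modules $A/Av$, for $v\in J$, have bounded dimension, so they fall into finitely many isomorphism classes. Let $v_1,\dots,v_t\in J$ represent these classes. Given $v\in J$, choose an isomorphism $A/Av_i\to A/Av$. It is induced by right multiplication by some $b\in A$. Surjectivity gives $Ab+J=A$, so $b$ is a unit. The class of $vb^{-1}$ maps to zero, so injectivity gives $vb^{-1}\in Av_i$. Hence
$$J=\bigcup_{i=1}^t\{av_ib: a,b\in\Lambda\}.$$

It follows that a homogeneous polynomial $F$ of degree $N$ on $J$ is determined by the $t$ polynomials $(a,b)\mapsto F(av_ib)$ on $\Lambda\times\Lambda$. (We use here that $k$ is infinite.) These depend linearly on $F$ and have bidegree $(N,N)$. Therefore
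$$\binom{N+m-1}{m-1}\le t\binom{N+\ell-1}{\ell-1}^2\qquad\text{for all }N\ge 0.$$
Comparing degrees in $N$ gives $m-1\le2\ell-2$. ∎

Now let $H$ be as in Theorem A, and put
$$A=H^*,\qquad J=\operatorname{rad}A=H_0^\perp,\qquad \Lambda=A/J=H_0^*,\qquad V=J/J^2 .$$

**Lemma 2.** *$V$ is free as a left and as a right $\Lambda$-module, of the same rank $w\geq1$.*

*Proof.* Since $H_0$ is a Hopf subalgebra, the restriction $\pi:A\to\Lambda$ is a map of Hopf algebras. So $\rho=(\mathrm{id}\otimes\pi)\Delta:A\to A\otimes\Lambda$ is both a coaction and an algebra map. From $\Delta(J)\subseteq J\otimes A+A\otimes J$ we get $\rho(J)\subseteq J\otimes\Lambda$, and hence $\rho(J^2)\subseteq J^2\otimes\Lambda$.

Thus $\rho$ induces a coaction on $V$ with $\rho(v\lambda)=\rho(v)\Delta(\lambda)$, and $V$ is a free right module. Using $(\pi\otimes\mathrm{id})\Delta$ instead shows that it is a free left module. Both ranks equal $\dim V/\dim\Lambda$. This is nonzero because $J$ is nonzero and nilpotent. ∎

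Lemmas 1 and 2 show that finite corepresentation type forces $w=1$. It remains to translate this into the language of the link quiver.

**Lemma 3.** *For every $i$,*
$$\sum_j a_{ij}r_j=w\,r_i=\sum_j a_{ji}r_j. \tag{$*$}$$

*Proof.* We have $\Lambda=\prod_iC_i^*$. Lift the identity of $C_i^*$ to an idempotent $e_i\in A$. The ideal $I_i=C_i^\perp$ equals both $(1-e_i)A+J$ and $A(1-e_i)+J$. Hence $e_iI_i=e_iJ$ and $I_ie_i=Je_i$.

The annihilators of $C_i+C_j$ and $C_i\wedge C_j$ are $I_i\cap I_j$ and $I_iI_j$. So the dual of $(C_i\wedge C_j)/(C_i+C_j)$ is the bimodule $X=(I_i\cap I_j)/I_iI_j$. It is killed by $1-e_i$ on the left and by $1-e_j$ on the right, so
$$X=e_iXe_j\cong e_iJe_j/e_iJ^2e_j\cong e_iVe_j .$$
Thus $\dim e_iVe_j=a_{ij}r_ir_j$. By Lemma 2, both $e_iV=\bigoplus_je_iVe_j$ and $Ve_i=\bigoplus_je_jVe_i$ have dimension $wr_i^2$. Dividing by $r_i$ gives $(*)$. ∎

**Proof of Theorem A.** We show that each condition is equivalent to $w=1$.

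*(3) ⇔ $w=1$ ⇔ (4).* Take $i=0$ in $(*)$, and recall that $r_0=1$.

*(1) ⇒ $w=1$.* This follows from Lemmas 1 and 2.

*$w=1$ ⇒ (2).* If $a_{ij}\neq0$, then $(*)$ gives $r_j\le r_i$ and $r_i\le r_j$. So $r_i=r_j$ along every arrow, and $(*)$ becomes $\sum_ja_{ij}=1=\sum_ja_{ji}$.

*(2) ⇒ (5).* Let $L_j$ be the simple $C_j^*$-module, of dimension $r_j$, and let $P_j$ be its projective cover over $A$. Since $Ae_j\cong P_j^{r_j}$ and $\dim e_iVe_j=a_{ij}r_ir_j$, we have
$$JP_j/J^2P_j\cong\bigoplus_iL_i^{a_{ij}}.$$
By (2), this module is simple. A module $M$ with simple top is a quotient of some $P_j$, so its unique maximal submodule $JM$ is zero or again has simple top. By induction on length, $M$ is uniserial. The same argument applies to right modules.

*(5) ⇒ (1).* Let $M$ be indecomposable, with $J^sM=0\ne J^{s-1}M$. Work over the Nakayama algebra $A/J^s$. As $M$ is a sum of images of indecomposable projectives, one such image $U$ has length $s$. The injective hull of the uniserial module $U$ is dual to an indecomposable projective right module, so it has length at most $s$. Hence $U$ is injective, and $M=U\cong P_j/J^sP_j$ for some $j$. There are finitely many such modules. ∎

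## 3. The component containing $k1$

The block decomposition of $H^*$ dualizes to a decomposition of $H$ as a direct sum of subcoalgebras. Their link quivers are the connected components of $\mathrm Q(H)$; see [M]. Let $H_{(1)}$ be the summand containing $k1$. We now recover its description from [YLL, Corollary 5.7 and Theorems 1.3 and 1.4]. There the last two results rely on the classification of monomial Hopf algebras in [CHYZ, LY]. We prove what is needed directly, by standard arguments.

For $n\ge1$ and $d\ge2$, let $C_d(n)$ be the coalgebra of paths of length less than $d$ in the basic cycle with $n$ vertices. It has basis $p_i^m$, for $i\in\mathbb Z/n$ and $0\le m<d$, with
$$\Delta(p_i^m)=\sum_{s=0}^m p_{i+s}^{m-s}\otimes p_i^s,\qquad \varepsilon(p_i^m)=\delta_{m,0}.$$
It is pointed, and its link quiver is that cycle.

Suppose that $d\mid n$, that $q\in k^\times$ has order $d$, and that $\mu\in k$. The Hopf algebra $A(n,d,\mu,q)$ of Radford and Andruskiewitsch–Schneider (see [CHYZ]) has basis $g^ix^m$, for $0\le i<n$ and $0\le m<d$. It is defined by
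$$g^n=1,\quad xg=qgx,\quad x^d=\mu(1-g^d),\qquad \Delta g=g\otimes g,\quad \Delta x=x\otimes1+g\otimes x .$$

**Theorem B.** *The conditions of Theorem A are also equivalent to each of the following.*

6. *$H_{(1)}$ is a pointed Hopf subalgebra whose link quiver is a basic cycle.*
7. *$H_{(1)}\cong C_d(n)$ as a coalgebra, for some $n\ge1$ and $d\ge2$.*

*If $\operatorname{char}k=0$, they are also equivalent to:*

8. *$H_{(1)}$ is a Hopf subalgebra isomorphic to some $A(n,d,\mu,q)$.*

*Proof.* We use the $q$-binomial theorem: if $vu=quv$, then $(u+v)^m=\sum_s\binom ms_qu^sv^{m-s}$. Whenever $g$ and $x$ have the coproducts above and $xg=qgx$, it gives
$$\Delta(g^ix^m)=\sum_{s=0}^m\binom ms_q\,g^{i+s}x^{m-s}\otimes g^ix^s. \tag{$**$}$$
If $q$ has order $d$, it follows that
$$\varphi(p_i^m)=g^ix^m/(m)_q!$$
defines a coalgebra map on $C_d(n)$. Here $(m)_q!=\prod_{s=1}^m(1+q+\dots+q^{s-1})$. This proves (8)⇒(7). Each of (6) and (7) plainly implies (3).

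Conversely, assume (1)–(5), and put $K=H_{(1)}$.

*Proof of (6).* Let $k1\to kg$ be the arrow in (4), where $g$ is group-like of order $n$. Multiplication by $g$ is a coalgebra automorphism of $H$, so there are arrows $kg^i\to kg^{i+1}$ for all $i$. By (2), this cycle is the whole component of $k1$.

The $K$-comodules are therefore the $H$-comodules whose composition factors are all among the $kg^i$. This class is closed under tensor products and duals. Hence $K$, the span of their matrix coefficients, is a Hopf subalgebra.

*Proof of (7).* The basic Nakayama algebra $K^*$ is a quotient of the path algebra of the $n$-cycle. The automorphism dual to multiplication by $g$ permutes its indecomposable projectives transitively, so they have a common length $d\ge2$. Thus paths of length $d$ vanish in $K^*$, and $\dim K^*=nd$. There are exactly $nd$ shorter paths, so they form a basis. Dualizing gives $K\cong C_d(n)$, with $p_i^0=g^i$.

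*Proof of (8).* Let $\operatorname{char}k=0$. We may replace $H$ by $K$, keeping the notation $A,J,\Lambda,V$.

In $C_d(n)$, the solutions of $\Delta y=y\otimes g^i+g^{i+1}\otimes y$ are spanned by $p_i^1$ and $g^i-g^{i+1}$. Conjugation by $g$ preserves the solution space for $i=0$, and it is diagonalizable because it has finite order. So there is $x\notin H_0$ with
$$\Delta x=x\otimes1+g\otimes x,\qquad xg=qgx,\qquad q^n=1 .$$
The elements $g^i$ and $g^ix$ form a basis of $(J^2)^\perp$, the span of the paths of length at most one.

We claim that $q$ has order $d$. Since $J$ is a Hopf ideal, $\operatorname{gr}A=\bigoplus_mJ^m/J^{m+1}$ is a graded bialgebra. Define $\chi\in\Lambda$ and $\xi\in V$ by $\chi(g^i)=q^i$ and $\xi(g^ix)=1$. Evaluating on the elements $g^i$ and $g^ix$ gives, in $\operatorname{gr}A$,
$$V=\Lambda\xi=\xi\Lambda,\qquad \chi\xi=q\,\xi\chi,\qquad \Delta\xi=1\otimes\xi+\xi\otimes\chi .$$
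Hence $J^m/J^{m+1}=\Lambda\xi^m$, so $\xi^{d-1}\ne0=\xi^d$. Then
$$0=\Delta(\xi^d)=\sum_s\binom ds_q\,\xi^s\otimes\xi^{d-s}\chi^s .$$
The terms have different bidegrees and $\chi$ is invertible, so $\binom ds_q=0$ for $0<s<d$. The case $s=1$ shows that the order $e$ of $q$ divides $d$. Gauss's binomial formula now gives
$$(1-T^e)^{d/e}=\prod_{i=0}^{d-1}(1-q^iT)=\sum_{s=0}^d(-1)^sq^{s(s-1)/2}\binom ds_qT^s .$$
The coefficient of $T^e$ on the left is $-d/e\neq0$. So $e=d$, as claimed.

The coalgebra map $\varphi:C_d(n)\to K$ is therefore defined, and it is injective on the span of the paths of length at most one. Its dual is an algebra map that is surjective modulo the square of the radical, and hence surjective. Since both dimensions are $nd$, the map $\varphi$ is bijective. So the $g^ix^m$ with $0\le i<n$ and $0\le m<d$ form a basis of $K$.

Finally, $(**)$ gives $\Delta(x^d)=x^d\otimes1+g^d\otimes x^d$. As $2\le d\le n$, we have $g^d\ne g$, so there is no arrow $k1\to kg^d$. Thus $x^d\in kg^d\wedge k1=kg^d+k1$. Since $\varepsilon(x)=0$, we get $x^d=\mu(1-g^d)$ for some $\mu\in k$. Hence $K\cong A(n,d,\mu,q)$. ∎
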